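\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Lattice Paths and Inverse Problems for Planar Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freiman, Grynkiewicz, Serra and
Stanchescu describing the two-dimensional finite sets $A,B\subseteq\R^2$ with
$|A+B|=(\frac{|A|}{m}+\frac{|B|}{n}-1)(m+n-1)$, where $m$ and $n$ count the
vertical lines meeting $A$ and $B$. A single average over lattice paths gives
both the lower bound and the extremal sets. We also give short proofs of their
two companion theorems, on longest horizontal sections and on convex bodies.
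In the first of these, one endpoint in the statement has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

For subsets $A$ and $B$ of the plane, let $A+B=\{a+b: a\in A,\ b\in B\}$.
Bonnesen \cite{bonnesen} refined the Brunn--Minkowski inequality by showing that
\begin{equation}\label{eq:bonnesen}
|A+B|\ge\left(\frac{|A|}{m}+\frac{|B|}{n}\right)(m+n)
\end{equation}
for convex bodies whose projections onto the horizontal axis have lengths $m$
and $n$. Here $|X|$ is the area of $X$. For finite sets meeting exactly $m$ and
$n$ vertical lines, with $|X|$ now the cardinality, Grynkiewicz and Serra
\cite{gs} proved
\begin{equation}\label{eq:gs}
|A+B|\ge\left(\frac{|A|}{m}+\frac{|B|}{n}-1\right)(m+n-1).
\end{equation}
The case $A=B$ goes back to Freiman \cite{freiman}, and a version for several
summands is due to Lopez Bruch, Jing and Mudgal \cite{ljm}.

The main theorem of Freiman, Grynkiewicz, Serra and Stanchescu
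\cite[Theorem 2.1]{fgss} says that two-dimensional sets with equality in
\eqref{eq:gs} are trapezoids with the same slopes. Their proof, the only one we
know of, rests on an inequality for $\sum_t\max_{i+j=t}(a_i+b_j)$
\cite[Lemma 2.3]{fgss}. That inequality is proved by induction, as in
\cite{gs}. Its equality case takes a second induction, with separate arguments
for sequences of length two, and is then transferred to the sets.

In Section \ref{sec:I} we prove the theorem, together with \eqref{eq:gs},
without this lemma and without induction or compression. Each monotone lattice
path in an $m\times n$ grid gives an obvious lower bound for $|A+B|$. By
symmetry, the mean of these bounds is exactly the right side of \eqref{eq:gs}.
Equality therefore makes \emph{every} path exact, and the trapezoids can be
read off.

The bound given by one path is standard. The induction in \cite{gs} implicitly
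selects a good path, and Gon\c{c}alves and Radchenko \cite{gr} determine the
best path for product weights in their work on sumsets in hypercubes. The
symmetry we use is the familiar one of uniformly random compositions
(Bose--Einstein statistics, see \cite[Chapter II]{feller}). Our contribution is
to combine the two.

Inequality \eqref{eq:gs} remains true when $m$ and $n$ are the sizes of the
largest horizontal sections. The extremal pairs for this version were
classified in \cite[Theorem 3.1]{fgss} by a long case analysis. In Section
\ref{sec:II} we keep the opening reduction of that proof, namely compression
and the notion of a tight pair. We replace most of the rest by the observation
that the sets lie in a lattice cone at their lowest point and in another at
their highest point. We also show by an example that one interval in the
statement, as printed in the arXiv version of \cite{fgss}, is too short by one.

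Section \ref{sec:cont} treats equality in \eqref{eq:bonnesen}, which is
\cite[Theorem 4.2]{fgss}. This was extended to all dimensions in \cite{fgss2}
and reproved by B\"or\"oczky and Serra \cite{bs}. The comparison of derivatives
we use is that of \cite[Claim 2.2]{bs}. We only point out that in the plane it
applies directly, with no symmetrization.

\section{The Discrete Case I}\label{sec:I}

The \emph{columns} of a finite planar set are its nonempty intersections with
vertical lines. The set is \emph{two-dimensional} if no line contains it.

\begin{definition}
Let $m,h$ be positive integers, and let $c,d\in\R$ satisfy $c-d\in\Z$ and
$h-1+(m-1)c\ge(m-1)d$. Any translate of
$$
\{(x,y)\in\Z(0,1)+\Z(1,d):\ 0\le x\le m-1,\ \ dx\le y\le cx+h-1\}
$$
is called a \emph{standard trapezoid} $T(m,h,c,d)$.
\end{definition}

\begin{theorem}[\cite{gs,fgss}]\label{thm:main}
Let $A,B\subseteq\R^2$ be finite nonempty sets with $m$ and $n$ columns. Then
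\eqref{eq:gs} holds. If both sets are two-dimensional, then there is equality
if and only if some map $(x,y)\mapsto(\alpha^{-1}x,\beta^{-1}y)$ with
$\alpha,\beta>0$ takes $A$ and $B$ to standard trapezoids $T(m,h,c,d)$ and
$T(n,h',c,d)$ with the same $c$ and $d$.
\end{theorem}

A \emph{path} is a sequence of lattice points going from $(1,1)$ to $(m,n)$ by
steps $(1,0)$ and $(0,1)$. It has $m+n-1$ points. Every $(i,j)$ with
$1\le i\le m$ and $1\le j\le n$ lies on some path, necessarily in position
$i+j-1$. We need the following textbook fact (see \cite{nathanson}), whose
proof we recall.

\begin{lemma}\label{lem:line}
Finite nonempty sets $X,Y\subseteq\R$ satisfy $|X+Y|\ge|X|+|Y|-1$. If equality
holds and $|X|,|Y|\ge2$, then $X$ and $Y$ are arithmetic progressions with the
same difference.
\end{lemma}

\begin{proof}
List the elements as $x_1<\dots<x_m$ and $y_1<\dots<y_n$. The sums $x_i+y_j$
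increase strictly along any path, which gives the bound. In case of equality,
$x_i+y_j$ is the $(i+j-1)$th element of $X+Y$. Hence
$x_{i+1}-x_i=y_{j+1}-y_j$ for all $i<m$ and $j<n$.
\end{proof}

\begin{lemma}\label{lem:path}
For each $i\in\{1,\dots,m\}$, a uniformly random path has on average
$(m+n-1)/m$ points with first coordinate $i$. For each $j\in\{1,\dots,n\}$, it
has on average $(m+n-1)/n$ points with second coordinate $j$.
\end{lemma}

\begin{proof}
Let $r_i$ count the points with first coordinate $i$. Paths correspond
bijectively to tuples $(r_1,\dots,r_m)$ of positive integers with sum $m+n-1$.
The set of these tuples is invariant under permuting the entries, so all the
$r_i$ have the same mean. The second assertion is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A_1,\dots,A_m$ and $B_1,\dots,B_n$ be the columns, from left to right.
Along any path $P$, the sets $A_i+B_j$ lie on vertical lines that move strictly
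to the right. Therefore
\begin{equation}\label{eq:path}
|A+B|\ \ge\sum_{(i,j)\in P}|A_i+B_j|\ \ge\sum_{(i,j)\in P}\bigl(|A_i|+|B_j|-1\bigr).
\end{equation}
By Lemma \ref{lem:path}, the mean of the last sum over all paths is
$$
\frac{m+n-1}{m}\,|A|+\frac{m+n-1}{n}\,|B|-(m+n-1).
$$
This proves \eqref{eq:gs}, with equality exactly when both inequalities in
\eqref{eq:path} are equalities for every path.

Suppose this is so. Then the sets $A_i+B_j$ along any path are precisely the
columns of $A+B$, in order. Thus $A_i+B_j$ is the $(i+j-1)$th column, and for
all indices in range,
\begin{equation}\label{eq:local}
A_{i+1}+B_j=A_i+B_{j+1},\qquad |A_i+B_j|=|A_i|+|B_j|-1 .
\end{equation}

Let $A$ and $B$ be two-dimensional, so that $m,n\ge2$. If $p_i$ and $q_j$ are
the lowest points of $A_i$ and $B_j$, the first identity gives
$p_{i+1}-p_i=q_{j+1}-q_j$ for all $i<m$ and $j<n$. So $(p_i)$ and $(q_j)$ are
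arithmetic progressions with the same difference $(\alpha,d)$, where
$\alpha>0$. Likewise the highest points form two progressions with the same
difference $(\alpha,c)$.

The $p_i$ are collinear and $A$ is not, so some column $A_k$ has at least two
points. So does some $B_l$. By the second identity and Lemma \ref{lem:line},
applied to the pairs $(A_k,B_j)$ and $(A_i,B_l)$, all columns are progressions
with one difference $(0,\beta)$, where $\beta>0$. Rescale the axes so that
$\alpha=\beta=1$. Then $c-d=|A_2|-|A_1|\in\Z$, and $A$ and $B$ are
$T(m,|A_1|,c,d)$ and $T(n,|B_1|,c,d)$.

Conversely, two such trapezoids satisfy \eqref{eq:local}. Then $A_i+B_j$
depends only on $i+j$, and \eqref{eq:path} is an equality throughout for every
path.
\end{proof}

\section{The Discrete Case II}\label{sec:II}

In this section $[u,v]$ denotes an interval of integers, and
$X_y=\{x:(x,y)\in X\}$ is the \emph{row} of $X$ at height $y$.

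\begin{definition}
Let $c,d\ge0$ be integers, not both zero, and place $T(m,h,c,d)$ with its lower
left corner at the origin. Let $(\epsilon_i)_{i\in\Z}$ be a sequence of zeros
and ones that vanishes outside $[md,h-c]$ and has at most one $1$ among any
$\max\{c,d\}$ consecutive terms. Move the row at each height $y$ to the right
by $\sum_{i\le y}\epsilon_i$. Any translate of the resulting set is an
\emph{$\epsilon$-standard trapezoid} $T_\epsilon(m,h,c,d)$.
\end{definition}

\begin{theorem}[\cite{fgss}, with the correction below]\label{thm:rows}
Let $A,B\subseteq\R^2$ be finite two-dimensional sets whose largest rows have
$m\ge2$ and $n\ge2$ points. Then \eqref{eq:gs} holds. In case of equality,
after a map $(x,y)\mapsto(\alpha x+\gamma y,\beta y)$ with $\alpha\beta\ne0$,
translations of the two sets, and possibly an exchange of $(A,m)$ with $(B,n)$,
we have one of the following:
\begin{itemize}
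\item[(a)] $A=T(m,h,c,d)$ and $B=T(n,h',c,d)$;
\item[(b)] $A=T_\epsilon(m,h,c,d)$ and $B=T(n,(n-1)d+1,c,d)$;
\item[(c)] for some odd $k\ge1$,
\begin{align*}
A&=\{(x,y)\in\Z^2: 0\le 2x\le y,\ \ y\le x+2m+\tfrac{k-5}{2},\ \ y\le 2x+2m-1\},\\
B&=\{(x,y)\in\Z^2: 0\le 2x\le y,\ \ y\le x+2n-2\}.
\end{align*}
\end{itemize}
\end{theorem}

\noindent\textbf{Remark.} The arXiv version of \cite{fgss} has $[md,h-c-1]$ in
the definition, and with that interval the statement fails. Take $A=T(3,4,2,2)$
and $B=T(2,3,2,2)$. Then $m=n=2$, $|A|=12$, $|B|=6$, and $A+B=T(4,6,2,2)$ has
$24$ points, so equality holds. Both convex hulls are parallelograms, which
excludes (c). No two lines cover $A$, so the only option left is that $A$ is
carried to some $T_\epsilon(2,h,c,d)$ with $\epsilon\ne0$. Its row sizes
$1,1,2,2,2,2,1,1$ force $(h,c,d)=(6,2,2)$, and then $[md,h-c-1]$ is empty. With
our definition, $A=T_\epsilon(2,6,2,2)$ with $\epsilon_4=1$.

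\begin{proof}[Proof of Theorem \ref{thm:rows}]
Put $S=A+B$. Form $A^*$ by replacing each nonempty row $A_y$ by $[0,|A_y|-1]$,
and form $B^*$ likewise. Row $t$ of $A^*+B^*$ has $\max(|A_i|+|B_j|-1)$ points,
the maximum being over nonempty rows with $i+j=t$. By Lemma \ref{lem:line} this
is at most $|S_t|$. As $A^*$ and $B^*$ have $m$ and $n$ columns, Theorem
\ref{thm:main} gives \eqref{eq:gs}.

Assume equality. Then each of these maxima equals $|S_t|$, and the
two-dimensional sets $A^*,B^*$ are extremal in Theorem \ref{thm:main}. After
vertical scaling and translations, their columns at abscissa $x$ are
$$
[dx,H-cx]\quad(0\le x<m)\qquad\text{and}\qquad[dx,K-cx]\quad(0\le x<n),
$$
with $H,K\ge1$. The columns are nested, so $c$ and $d$ are nonnegative
integers. The largest rows of $A$ and $B$ have their heights in
$$
I=[(m-1)d,H-(m-1)c]\qquad\text{and}\qquad J=[(n-1)d,K-(n-1)c].
$$
Call $(i,j)$ \emph{tight} if it attains the maximum for $t=i+j$. In that case
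$S_{i+j}=A_i+B_j$, and this set has $|A_i|+|B_j|-1$ elements. All pairs in
$I\times J$ are tight. By Lemma \ref{lem:line} we may scale horizontally so that
$$
A_i=a_i+[0,m-1]\quad(i\in I),\qquad B_j=b_j+[0,n-1]\quad(j\in J).
$$
If $d\ge1$, each of $A$ and $B$ has a unique lowest point, and we place both at
the origin.

\begin{claim}
Let $d\ge1$ and $\theta\in A_1$. There is $\eta=\pm1$ with the following
properties.
\begin{itemize}
\item[(i)] For all $y\ge0$, the rows $A_y$ and $B_y$ lie in
$C_y=y\theta+\eta\,[0,\lfloor y/d\rfloor]$. Moreover $A_y=C_y$ for
$y\le\min I$, and $B_y=C_y$ for $y\le\min J$.
\item[(ii)] If $i,i+r\in I$ and $1\le r\le d$, then
$a_{i+r}-a_i-r\theta\in\{0,\eta\}$. The value is $0$ if $i=\min I$ and $r<d$.
\end{itemize}
\end{claim}

\begin{proof}
We have $A\cup B\subseteq S$. The rows $A_t,B_t,S_t$ have one point each for
$0\le t<d$ and two each for $t=d$, so they coincide for $t\le d$. From
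$\theta+B_{t-1}\subseteq S_t$ we get $t\theta\in S_t$ for these $t$. Define
$\eta\neq0$ by $S_d=\{d\theta,d\theta+\eta\}$. Then $S_t=C_t$ for $t\le d$.

For $d<t\le H+K$ there is a tight pair $(i,j)$ with sum $t$ and $i,j\ge1$.
Indeed, if $(t,0)$ is tight then so is $(t-d,d)$, because
$|A_{t-d}|\ge|A_t|-1$ and $|B_d|=|B_0|+1$. The case of $(0,t)$ is symmetric.
By induction on $t$,
$$
S_t=A_i+B_j\subseteq S_i+S_j\subseteq C_i+C_j\subseteq C_t .
$$
The equalities in (i) follow by comparing sizes. The one at $y=\min I$ shows
that $|\eta|=1$.

For (ii), shear and reflect so that $\theta=0$ and $\eta=1$. Let $j=\min J$.
By (i), $B_j=[0,n-1]$ and $B_{j-r}=[0,n-2]$. Since $(i,j)$ is tight,
$A_{i+r}+B_{j-r}\subseteq A_i+B_j$, which means that $a_{i+r}-a_i\in\{0,1\}$.
If $i=\min I$ and $r<d$, then (i) gives $A_i=A_{i+r}=[0,m-1]$.
\end{proof}

If $c\ge1$, let $(p,H)$ and $(q,K)$ be the highest points of $A$ and $B$, and
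apply the Claim to $(p,H)-A$ and $(q,K)-B$. For each $\theta'\in p-A_{H-1}$ we
obtain $\eta'=\pm1$ such that:
\begin{itemize}
\item[(i$'$)] The sets $p-A_{H-y}$ and $q-B_{K-y}$ lie in
$y\theta'+\eta'[0,\lfloor y/c\rfloor]$, with equality when $H-y\ge\max I$ and
when $K-y\ge\max J$, respectively.
\item[(ii$'$)] If $i,i+r\in I$ and $1\le r\le c$, then
$a_{i+r}-a_i-r\theta'\in\{0,\eta'\}$. The value is $0$ if $i+r=\max I$ and
$r<c$.
\end{itemize}
When $d=1$ we have $A_1=\{\theta,\theta+\eta\}$, so $\theta+\eta$ is another
valid choice of $\theta$. The same goes for $\theta'+\eta'$ when $c=1$. We set
$(\theta,\eta)=(0,1)$ if $d=0$, and $(\theta',\eta')=(0,1)$ if $c=0$. The
equalities in (i) and (i$'$) describe all rows below and above the largest
ones, and they show the following.
\begin{itemize}
\item[$(*)$] If $\theta=\theta'=0$ and the sequences $(a_i)$ and $(b_j)$ are
constant, then $A$ and $B$ are standard trapezoids with $m$ and $n$ columns,
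lower slope $\eta d$ and upper slope $\eta'c$.
\end{itemize}

\subsection*{Case 1} $|I|,|J|\ge2$.
Tightness gives $a_{i+1}+b_j=a_i+b_{j+1}$ whenever the terms are defined. So
after a shear both sequences are constant. If $d\ge1$, then (ii) with $r=1$ and
$i=\min I$ shows that either $\theta=0$, or $d=1$ and $\theta+\eta=0$. We may
thus choose $\theta=0$, and likewise $\theta'=0$. By $(*)$, (a) holds.

\medskip
In the remaining cases we may assume $|J|=1$. Since $K\ge1$, the integers $c$
and $d$ are not both zero. Negating both sets if necessary, we assume $d\ge1$.
Shear and reflect so that $\theta=0$ and $\eta=1$. Then $A,B\subseteq\Z^2$ by
(i), and hence $\theta'\in\Z$.

If $c\ge1$, let $U$ be the real segment joining $0$ to $1/d$, and $U'$ the one
joining $\theta'$ to $\theta'+\eta'/c$. Any integer in $U$ is a valid choice of
$\theta$, and any integer in $U'$ is a valid choice of $\theta'$. Taking $y=H$
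and $y=K$ in (i) and (i$'$), we find that
\begin{equation}\label{eq:meet}
p/H,\ q/K\in U\cap U'.
\end{equation}

\subsection*{Case 2} $|J|=1$, and either $c=0$ or $U\cap U'$ contains an integer.
We can choose $\theta=\theta'$, and then normalize again so that
$\theta=\theta'=0$ and $\eta=1$. Put $\epsilon_i=a_i-a_{i-1}$ when
$i-1,i\in I$, and $\epsilon_i=0$ otherwise. If $\eta'=-1$, then (ii) and
(ii$'$) give $\epsilon_i\in\{0,1\}\cap\{0,-1\}$, and (a) holds by $(*)$.

Suppose $\eta'=1$, and let $h=\max I+1$. By (ii) and (ii$'$), each $\epsilon_i$
is $0$ or $1$, any $\max\{c,d\}$ consecutive terms have sum at most $1$, and
$\epsilon_i=0$ outside $[md,h-c]$. Moving row $y$ of $A$ to the left by
$\sum_{i\le y}\epsilon_i$, for each $y$, produces the rows described in $(*)$.
The two trapezoids there are $T(m,h,c,d)$ and $T(n,(n-1)d+1,c,d)$, so (b) holds.

\subsection*{Case 3} $|J|=1$, $c\ge1$, and $U\cap U'$ contains no integer.
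By \eqref{eq:meet}, $U'$ contains a point strictly between $0$ and $1$. It does
not contain $0$, so $\theta'=1$, $\eta'=-1$ and $c\ge2$. Then $1\notin U$, so
$d\ge2$. The segments meet only if $1-1/c\le1/d$. Hence $c=d=2$, $p=H/2$ and
$q=K/2$.

Now (ii) and (ii$'$) give $a_{i+2}-a_i\in\{0,1\}\cap\{2,1\}=\{1\}$. Also
$a_i=0$ for $i\in I\cap\{2m-2,2m-1\}$. Together with (i) and (i$'$), this shows
that every row of $A$ or $B$ at height $y$ is an interval ending at
$\lfloor y/2\rfloor$. Since
$|A_y|-1=\min\{\lfloor y/2\rfloor,\,m-1,\,\lfloor(H-y)/2\rfloor\}$, the row
$A_y$ begins at
$$
\max\{0,\ \lfloor y/2\rfloor-m+1,\ y-H/2\}.
$$
Similarly, as $K=4(n-1)$, the row $B_y$ begins at $\max\{0,y-2n+2\}$. This is
(c) with $k=|I|=H-4m+5$, which is odd because $H=2p$.
\end{proof}

\section{The Continuous Case}\label{sec:cont}

A \emph{convex body} is a compact convex set with nonempty interior. A planar
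convex body $X$ is the region between the graphs of a convex function $u_X$ and
a concave function $v_X\ge u_X$, both continuous on the projection of $X$ onto
the horizontal axis. A \emph{vertical stretching} of $X$ is a set
$X+(\{0\}\times[0,h])$ with $h\ge0$. In this section intervals are real and
$|X|$ is the area.

\begin{theorem}[\cite{bonnesen,fgss}]\label{thm:cont}
Let $A,B\subseteq\R^2$ be convex bodies with projections $[0,m]$ and $[0,n]$.
Then \eqref{eq:bonnesen} holds, with equality exactly when $A$ and $B$ are
vertical stretchings of two homothetic convex bodies.
\end{theorem}

\begin{proof}
The sum $A+B$ contains the compact set $D$ of points $((m+n)t,y)$ with
$0\le t\le1$ and
$$
u_A(mt)+u_B(nt)\le y\le v_A(mt)+v_B(nt).
$$
Integrating over $t$ shows that $|D|$ is the right side of
\eqref{eq:bonnesen}, which proves the inequality.

Suppose equality holds. Since $D$ is closed and $A+B$ is the closure of its
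interior, $D=A+B$. For $0<t<1$, the function $z\mapsto v_A(mt+z)+v_B(nt-z)$
therefore has a maximum at $z=0$. Hence $v_A'(mt)=v_B'(nt)$ for almost all $t$.
Concave functions are locally Lipschitz on open intervals, so
$v_A(mt)/m-v_B(nt)/n$ is constant. The same argument applies to $u_A$ and
$u_B$. Thus $A$ and a translate of $\frac mnB$ have the same lower boundary,
and their upper boundaries differ by a constant. Exchanging $A$ and $B$ if
necessary, we conclude that $A$ is a vertical stretching of a homothetic copy
of $B$, while $B$ is a stretching of itself with $h=0$.

Conversely, suppose that, up to translations, $A$ and $B$ are $mX$ and $nX$
stretched by $h$ and $h'$, where $X$ is a convex body with projection $[0,1]$.
Then $A+B$ is $(m+n)X$ stretched by $h+h'$, and
$$
\frac{|A+B|}{m+n}=(m+n)|X|+h+h'=\frac{|A|}{m}+\frac{|B|}{n},
$$
as required.
\end{proof}

\end{document}
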